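# The Buffon problem for broken needles and Lévy distributed spacings

Claude

*Autonomous unpublished manuscript*

**Abstract.** What is the chance that a needle made of several rigidly connected pieces misses a set of points whose spacings are independent, with a power-law distribution of index $\theta<1$? For a needle in one piece the answer is a scaling function found by Godrèche. We solve the problem for any number of pieces, for free and for tied-down renewal processes, by an explicit hypergeometric series in cross-ratios. We then prove that the length of the solid needle which has the same hole probability as a given broken needle increases strictly with $\theta$, from the total length of the pieces to their span. This gives sharp bounds for needles of arbitrary shape. In particular, at fixed total length, the solid needle has the largest Buffon probability. The series also gives all the even-order correlation functions of the associated spin chain.

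## 1. Introduction

Buffon's needle is a single segment thrown at random on a ruled plane. Sylvester replaced it by several figures rigidly tied together [2]. In one dimension such an object is a finite union of intervals, which we call a *broken needle*. An ordinary needle will be called *solid*.

The aim of this work is to find the probability that a broken needle covers no point of a renewal process whose spacings have tail index $\theta<1$. In temporal language, an observer is present during several time windows, and we ask for the chance that she sees no event.

The solid needle was treated by Godrèche [1], following [3, 4]. For a process tied down at both ends of a segment of unit length, his main result is that the interval $(x,x+y)$ is empty with limiting probability

$$c(x,y)=1-I_\theta(\zeta),\qquad \zeta=\frac{y}{(1-x)(x+y)},\tag{1.1}$$

where

$$I_\theta(\zeta)=\sigma\int_0^\zeta v^{-\theta}(1-v)^{\theta-1}\,dv,\qquad \sigma=\frac{\sin\pi\theta}{\pi}.\tag{1.2}$$

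Averaging over $x$ gives the Buffon probability $C(y)$, recalled in (4.4).

Less is known for other shapes. The finite-dimensional distributions of the limiting set of points [5] express the hole probability of $n$ pieces as a sum of $2^{n-1}$ integrals, of dimension up to $2n$. Multi-time statistics of renewal processes are studied in [6, 7]. For general sets, hitting probabilities are known in terms of capacities, up to a constant factor [8, 9].

The present work has three central results.

- **Exact solution.** The hole probability of $n$ pieces is the series (3.6), whose coefficients are explicit products. Its variables in the tied-down case are the cross-ratios (4.2). For $n=1$ it reduces to (1.1).
- **Monotonicity in the index.** Write the hole probability of a broken needle in the form (1.1), with an effective cross-ratio $\zeta_\theta$. Then $\zeta_\theta$ is strictly increasing in $\theta$; see (3.8) and (4.3). Hence (1.1) provides sharp bounds for every compact needle.
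- **The best shape.** At fixed total length, the solid needle maximises the Buffon probability; see (4.6).

Section 2 defines the process and its scaling limit. Section 3 treats the free process and contains the main proofs. Section 4 transfers the results to the tied-down process and deals with the Buffon probability. Section 5 gives complements, and section 6 discusses related work. The appendix collects notation and two integrals.

## 2. Definition of the process

### 2.1. Points and needles

The spacings $X_1,X_2,\dots$ are independent positive integers with common distribution

$$f(k)\approx \frac{c_0}{k^{1+\theta}}\quad(k\to\infty),\qquad 0<\theta<1.\tag{2.1}$$

The points, or renewals, are $S_0=0$ and $S_j=X_1+\dots+X_j$. Under (2.1), the probability $Z(k)$ of a renewal at $k$ obeys [10]

$$Z(k)\approx\frac{\theta\sigma}{c_0}\,k^{\theta-1}.\tag{2.2}$$

The process is *free* if no condition is imposed, and *tied-down* if it is conditioned on a renewal at $L$.

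In units of $L$, a needle with $n$ pieces is a set

$$K=[x_1,x_2]\cup\dots\cup[x_{2n-1},x_{2n}],\qquad 0<x_1<\dots<x_{2n},$$

with $x_{2n}<1$ in the tied-down case. Its complement consists of $n+1$ *slots*, numbered $0,\dots,n$ from the left. The hole probability $p_0(K,L)$ is the probability that $LK$ contains no renewal.

### 2.2. Scaling limit

Consider a configuration which misses the needle. Let $0=i_0<i_1<\dots<i_J=n$ be the slots that it visits. Let $a_j$ be its last point in slot $i_{j-1}$, and $b_j$ its first point in slot $i_j$. With $b_0=0$, the tied-down hole probability is exactly

$$p_0(K,L)=\sum_{\text{visited slots}}\ \sum_{a,b}\ \frac{Z(L-b_J)}{Z(L)}\prod_{j=1}^J Z(a_j-b_{j-1})\,f(b_j-a_j),\tag{2.3}$$

where $b_{j-1}\le a_j$. For the free process the ratio in front of the product is absent.

Every argument of $f$ in (2.3) is at least a fixed fraction of $L$, and $Z(k)\le \text{const}\,(k+1)^{\theta-1}$. Dominated convergence therefore turns the sums into integrals as $L\to\infty$. This remains true if the rescaled endpoints merely converge to the $x_k$. For the free process the limit is

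$$H_\theta(K)=\sum_{\text{visited slots}}\int\prod_{j=1}^J u(a_j-b_{j-1})\,\nu(b_j-a_j)\,da_j\,db_j,\tag{2.4}$$

with

$$u(x)=x^{\theta-1},\qquad \nu(x)=\theta\sigma\,x^{-1-\theta}.$$

The tied-down limit $H^{\rm td}_\theta(K)$ has the extra factor $(1-b_J)^{\theta-1}$ in the integrand. These integrands are the known finite-dimensional densities of the limiting set [5].

The stable subordinator with Lévy density $\nu$ has potential density $u$. This means that the mean time it spends in $dx$ is $u(x)\,dx$. We shall use the following standard facts about it [11].

- It has the strong Markov property.
- Almost surely it crosses a given level by a jump, which neither starts nor ends at that level.
- The mean number of jumps from $da$ to $db$ is $u(a)\nu(b-a)\,da\,db$ (compensation formula).

They show that (2.4) is the probability that the closed range of this subordinator misses $K$.

## 3. Probability of an empty needle for a free renewal process

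### 3.1. Exact expression

Set $a_j=e^{\alpha_j}$ and $b_j=e^{\beta_j}$. The $j$th factor of (2.4) becomes

$$U(\alpha_j-\beta_{j-1})\,W(\beta_j-\alpha_j)\,d\alpha_j\,d\beta_j,$$

where $U$ is replaced by $1$ for $j=1$, and

$$U(t)=(1-e^{-t})^{\theta-1}=\sum_{\ell\ge0}v_\ell\,e^{-\ell t},\qquad
W(t)=\frac{\theta\sigma\,e^{-\theta t}}{(1-e^{-t})^{1+\theta}}=\sum_{m\ge0}w_m\,e^{-(m+\theta)t}.\tag{3.1}$$

The coefficients are positive:

$$v_\ell=\frac{(1-\theta)_\ell}{\ell!},\qquad w_m=\theta\sigma\,\frac{(1+\theta)_m}{m!}.$$

Let $q_k=x_k/x_{k+1}$. Expand every factor $W$, and give piece $i$ the index $m_i$ of the jump which passes over it. Each exponential splits along the pieces and the slots, so the sum over visited slots factorises as follows.

- Piece $i$ contributes $w_{m_i}\,q_{2i-1}^{m_i+\theta}$.
- The two outer slots contribute $1/(m_1+\theta)$ and $1/(m_n+\theta)$.
- An inner slot of logarithmic length $s$, between pieces with indices $m$ and $m'$, contributes

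$$M_{mm'}(s)=\frac{\delta_{mm'}}{w_m}\,e^{-\mu s}+\iint_{0<\beta<\alpha<s}e^{-\mu\beta}\,U(\alpha-\beta)\,e^{-\mu'(s-\alpha)}\,d\alpha\,d\beta.\tag{3.2}$$

Here $\mu=m+\theta$ and $\mu'=m'+\theta$. The first term of (3.2) describes a slot which is jumped over, and the second a slot which is visited.

To evaluate (3.2), start from the Laplace transform of $U$,

$$\sum_{\ell\ge0}\frac{v_\ell}{\lambda+\ell}=\frac{\Gamma(\lambda)\Gamma(\theta)}{\Gamma(\lambda+\theta)}.\tag{3.3}$$

Since $v_\ell=O(\ell^{-\theta})$, this identity extends to all complex $\lambda\neq0,-1,\dots$. The right side vanishes at $\lambda=-\mu$. Its derivative there is $(-1)^m m!\,\Gamma(\theta)\Gamma(-m-\theta)=-1/w_m$. Thus

$$\sum_{\ell\ge0}\frac{v_\ell}{\ell-\mu}=0,\qquad \sum_{\ell\ge0}\frac{v_\ell}{(\ell-\mu)^2}=\frac1{w_m}.\tag{3.4}$$

Now replace $U(t)$ by $e^{-\ell t}$ in the integral of (3.2). For $m\ne m'$ the result is

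$$\frac{e^{-\ell s}}{(\mu-\ell)(\mu'-\ell)}+\frac{e^{-\mu s}}{(\ell-\mu)(\mu'-\mu)}+\frac{e^{-\mu's}}{(\ell-\mu')(\mu-\mu')},$$

and for $m=m'$ it is

$$\frac{e^{-\ell s}}{(\mu-\ell)^2}+\frac{s\,e^{-\mu s}}{\ell-\mu}-\frac{e^{-\mu s}}{(\ell-\mu)^2}.$$

Multiply by $v_\ell$ and sum over $\ell$. By (3.4), the terms with a simple pole in $\ell$ disappear, and the last term of the second expression cancels the first term of (3.2). In both cases

$$M_{mm'}(s)=\sum_{\ell\ge0}\frac{v_\ell\,e^{-\ell s}}{(\mu-\ell)(\mu'-\ell)}.\tag{3.5}$$

Collecting the factors gives the first main result. With $\ell_0=\ell_n=0$,

$$\boxed{\,H_\theta(K)=\sum_{m_1,\dots,m_n\ge0}\ \sum_{\ell_1,\dots,\ell_{n-1}\ge0}\ \prod_{i=1}^n\frac{w_{m_i}\,q_{2i-1}^{\,m_i+\theta}}{(m_i+\theta-\ell_{i-1})(m_i+\theta-\ell_i)}\ \prod_{i=1}^{n-1}v_{\ell_i}\,q_{2i}^{\,\ell_i}.}\tag{3.6}$$

Each factor in the denominators has modulus at least $\min(\theta,1-\theta)$. The coefficients grow at most polynomially, and $q_k<1$. The series therefore converges absolutely, at a geometric rate, for every needle.

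Two examples illustrate (3.6).

**(a)** For $n=1$, write $q_1=e^{-T}$. Then (3.6) reads

$$\sigma\sum_{m\ge0}\frac{(\theta)_m}{m!}\,\frac{e^{-(m+\theta)T}}{m+\theta}=\sigma\int_T^\infty\frac{dt}{(e^t-1)^\theta}=1-I_\theta(1-e^{-T})\equiv h_\theta(T).$$

This is the known result for a solid needle of logarithmic length $T$ [1, 3]. The function $h_\theta$ is convex and decreases from $1$ to $0$.

**(b)** For two long pieces ($q_1,q_3\to0$), the term $m_1=m_2=0$ dominates, and

$$H_\theta(K)\approx\Big(\frac\sigma\theta\Big)^2(q_1q_3)^\theta\ {}_2F_1(-\theta,-\theta;1-\theta;q_2).$$

At $q_2=1$ the hypergeometric function equals $\theta/\sigma$, and we recover a single long piece. For $\theta=1/2$ it equals $\sqrt{1-q_2}+\sqrt{q_2}\arcsin\sqrt{q_2}$. This agrees with the Gaussian computation of the correlation of the signs of Brownian motion at the four endpoints.

### 3.2. The equivalent length

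Define the *equivalent length* $T_\theta(K)$ and the *effective cross-ratio* $\zeta_\theta(K)$ by

$$H_\theta(K)=h_\theta\big(T_\theta(K)\big),\qquad \zeta_\theta(K)=1-e^{-T_\theta(K)}.\tag{3.7}$$

The total length and the span of the needle, on the logarithmic scale, are

$$T_0(K)=\int_K\frac{dx}{x},\qquad T_1(K)=\int_{x_1}^{x_{2n}}\frac{dx}{x}.$$

For a solid needle all these lengths coincide. The second main result is that, for $n\ge2$,

$$\boxed{\,T_0(K)<T_{\theta'}(K)<T_\theta(K)<T_1(K)\qquad(0<\theta'<\theta<1),}\tag{3.8}$$

and that $T_\theta$ tends to $T_0$ as $\theta\to0$ and to $T_1$ as $\theta\to1$.

The proof occupies the rest of this section. We first compare the position of the first point in $K$ with the same quantity for a solid needle (§3.4). From this we build a trial measure for the index $\theta'$ (§3.5).

### 3.3. First and last points in the needle

Let $E(y)$ be the probability that the subordinator hits $K\cap(0,y]$. Then $dE$ is the law of its first point in $K$, and has total mass $1-H_\theta(K)$.

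The needle is entered by a jump, which can start in slot $0$ and land anywhere in $K$. So $dE$ has a density, which is positive on $K$. Define

$$\zeta(y)=I_\theta^{-1}(E(y)).$$

This function is continuous. It increases strictly on the pieces, is constant on the slots, and goes from $0$ to $\zeta_\theta(K)<1$.

Next set

$$\phi(s)=\int_{z<s}(1-z/s)^{\theta-1}\,dE(z).$$

By the strong Markov property, $u(s)\phi(s)\,ds$ is the mean time spent in $ds$ after the first entrance in $K$. This is at most $u(s)\,ds$, with equality on $K$. Hence

$$0\le\phi\le1\ \text{ a.e.},\qquad \phi=1\ \text{ a.e. on }K.\tag{3.9}$$

We also use the last point in $K$, following Chung [12]. For $x\in K$ let

$$\rho(x)=\int_{b>x,\ b\notin K}\nu(b-x)\,\mathbb P_b(\text{the subordinator misses }K)\,db>0,$$

where $\mathbb P_b$ refers to the subordinator started at $b$. This is the rate of jumps which leave $K$ for ever from $x$. There is at most one such jump, and almost surely exactly one if $K$ is hit. The compensation formula gives

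$$\int_K u(x)\rho(x)\,dx=1-H_\theta(K),\qquad \int_{K\cap(z,\infty)}u(x-z)\rho(x)\,dx\le1\quad\text{for all }z.\tag{3.10}$$

Let $\eta$ be a finite positive measure on $K$. Since $u(x)(1-z/x)^{\theta-1}=u(x-z)$, integrating against $u(x)\rho(x)\,dx$ and using (3.10) shows that

$$\int_{z<x}(1-z/x)^{\theta-1}\,d\eta(z)\ge1\ \text{ for a.e. }x\in K\quad\Longrightarrow\quad 1-H_\theta(K)\le\eta(K).\tag{3.11}$$

The conclusion is strict if the hypothesis is strict on a subset of $K$ of positive length.

### 3.4. An inequality for the first point

In this subsection $I$ stands for $I_\theta$. For $x_1<y<x$ let

$$Q(y,x)=\int_{z\le y}(1-z/x)^{\theta-1}\,dE(z).$$

We shall prove that

$$Q(y,x)\le I\!\left(\frac{\zeta(y)}{\zeta(x)}\right).\tag{3.12}$$

The integrals (A.1) and (A.2) with $a=z$, together with Fubini's theorem, express both $E$ and $Q$ in terms of $\phi$:

$$E(y)=\sigma\int_0^y\frac{\phi(s)\,s^{\theta-1}}{(y-s)^\theta}\,ds,\qquad
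Q(y,x)=\sigma\int_0^y\frac{\phi(s)\,s^{\theta-1}}{(y-s)^\theta}\,\frac{x^{1-\theta}(x-y)^\theta}{x-s}\,ds.\tag{3.13}$$

Suppose that $\phi$ is replaced by the step function $\mathbf 1_{s>a}$, with $0\le a\le y$. By (A.1) and (A.2) with $z=0$, the two integrals become $I(1-a/y)$ and $I(\kappa)$, where

$$\kappa=\frac{(y-a)\,x}{(x-a)\,y}.$$

The function $\phi$ is at most $1$ and vanishes on $(0,x_1)$, so $0<Q(y,x)<1$. We can therefore choose $a\in(0,y)$ such that

$$Q(y,x)=I(\kappa).\tag{3.14}$$

Put $\Delta(s)=\phi(s)-\mathbf 1_{s>a}$. By (3.9), almost everywhere, $\Delta\ge0$ for $s<a$ and $\Delta\le0$ for $s>a$. On $(0,y)$ introduce

$$r(s)=\frac{y-s}{x-s},\qquad d\omega=\sigma\,s^{\theta-1}(y-s)^{-\theta}\,ds.$$

Since $1-r=(x-y)/(x-s)$, the choice (3.14) says that $\int\Delta\,(1-r)\,d\omega=0$. Consequently

$$E(y)-I(1-a/y)=\int_0^y\Delta\,d\omega=\int_0^y\Delta\,r\,d\omega.$$

Now apply the first formula of (3.13) at the point $x$. The range $y<s<x$ makes a nonpositive contribution to the integral of $\Delta$, so

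$$E(x)-I(1-a/x)\le\int_0^y\Delta\,r^\theta\,d\omega.$$

The function $r$ is decreasing. Hence $r-r(a)^{1-\theta}r^\theta$ is positive for $s<a$ and negative for $s>a$, and its product with $\Delta$ is nonnegative. This sign argument is the one behind the bathtub principle [13]. Combined with the last two displays, it gives

$$E(y)\ge I(1-a/y)+r(a)^{1-\theta}\big[E(x)-I(1-a/x)\big].\tag{3.15}$$

The right side of (3.15) is a tangent to a concave function. Indeed, define $\Psi$ on $[0,1]$ by $\Psi(I(\xi))=I(\kappa\xi)$. From (1.2),

$$\Psi'(I(\xi))=\left(\frac{\kappa(1-\xi)}{1-\kappa\xi}\right)^{1-\theta}.$$

This decreases with $\xi$ because $\kappa<1$, so $\Psi$ is concave. At $\xi=1-a/x$ we have $\kappa\xi=1-a/y$ and $\Psi'=r(a)^{1-\theta}$.

The right side of (3.15) is thus the tangent to $\Psi$ at $I(1-a/x)$, evaluated at $E(x)$. A concave function lies below its tangents, so

$$I(\zeta(y))=E(y)\ge\Psi(E(x))=I(\kappa\,\zeta(x)).$$

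Hence $\kappa\le\zeta(y)/\zeta(x)$. With (3.14), this proves (3.12).

### 3.5. Comparison of two indices

Let $\theta'<\theta$. The functions $E$, $\zeta$, $\phi$ and $Q$ still refer to the index $\theta$. Set $p=(1-\theta')/(1-\theta)>1$ and

$$R(\zeta)=\frac{I'_{\theta'}(\zeta)}{I'_\theta(\zeta)}=\frac{\sin\pi\theta'}{\sin\pi\theta}\left(\frac{\zeta}{1-\zeta}\right)^{\theta-\theta'},$$

which is increasing. Our trial measure is

$$d\eta(z)=R(\zeta(z))\,dE(z).$$

The image of $dE$ under $z\mapsto\zeta(z)$ is $dI_\theta$ on $[0,\zeta_\theta(K)]$. Therefore

$$\eta(K)=I_{\theta'}\big(\zeta_\theta(K)\big).\tag{3.16}$$

Fix a point $x$ interior to $K$ with $\phi(x)=1$. By (3.9), almost every point of $K$ qualifies. For $z<x$ define

$$A(z)=(1-z/x)^{\theta-1},\qquad A_0(z)=\left(\frac{\zeta(x)-\zeta(z)}{1-\zeta(z)}\right)^{\theta-1}.$$

For a solid needle $\zeta(z)=1-x_1/z$, and $A=A_0$ on the needle. In general, changing the integration variable to $\zeta$ gives

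$$\int_0^yA_0\,dE=\sigma\int_0^{\zeta(y)}\zeta^{-\theta}\big(\zeta(x)-\zeta\big)^{\theta-1}d\zeta=I_\theta\!\left(\frac{\zeta(y)}{\zeta(x)}\right).$$

The same calculation with $\theta'$ in place of $\theta$ gives

$$\int_0^xA_0^p\,d\eta=1.\tag{3.17}$$

Both $A\,dE$ and $A_0\,dE$ are probability measures on $(0,x)$; the first has mass $\phi(x)=1$. Inequality (3.12) says that the distribution function of the first lies below that of the second. A nonnegative nondecreasing function therefore has at least as large an integral against the first as against the second.

The function $A_0(z)^{p-1}R(\zeta(z))$ is of this kind. With (3.17), we obtain

$$\int_0^xA_0^{p-1}A\,d\eta\ \ge\ \int_0^xA_0^p\,d\eta=1.$$

By convexity, $A^p\ge pA_0^{p-1}A-(p-1)A_0^p$. Hence

$$\int_{z<x}(1-z/x)^{\theta'-1}\,d\eta(z)=\int_0^xA^p\,d\eta\ \ge\ p-(p-1)=1.\tag{3.18}$$

If $n\ge2$ and $x>x_3$, this inequality is strict. Indeed $A_0(x_2)=A_0(x_3)$, whereas $A(x_2)<A(x_3)$. By continuity, $A$ and $A_0$ differ near $x_2$ or near $x_3$, on a set of positive $\eta$-measure. The convexity inequality is strict on that set.

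We now apply (3.11) with the index $\theta'$. By (3.16) and (3.18),

$$I_{\theta'}\big(\zeta_{\theta'}(K)\big)=1-H_{\theta'}(K)<I_{\theta'}\big(\zeta_\theta(K)\big).$$

This proves that $T_{\theta'}(K)<T_\theta(K)$.

### 3.6. The limits $\theta\to0$ and $\theta\to1$

The needle contains its first piece and is contained in $[x_1,x_{2n}]$. So $T_\theta$ stays in the compact interval $[\log(x_2/x_1),T_1]$. The estimates of $h_\theta$ below are uniform on this interval.

As $\theta\to0$ we have $1-h_\theta(T)\approx\theta T$. The union bound over the pieces gives

$$1-H_\theta(K)\le\theta\,T_0\,(1+o(1)).$$

In the other direction, integrate the identity $\phi=1$ over $K$ with respect to $dx/x$. This yields

$$T_0\le\big(1-H_\theta(K)\big)\int_0^{T_1}U(t)\,dt,$$

and the last integral is asymptotic to $1/\theta$. Thus $1-H_\theta(K)\approx\theta T_0$, and $T_\theta\to T_0$.

As $\theta\to1$ we have $\sigma\to0$ and $h_\theta(T)\approx-\sigma\log(1-e^{-T})$. In (2.4) the term $J=1$ equals $h_\theta(T_1)$. Every other term contains at least two factors $\sigma$, multiplying an integral which stays bounded. Thus $H_\theta(K)\approx h_\theta(T_1)$, and $T_\theta\to T_1$.

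Together with the strict monotonicity of §3.5, these limits complete the proof of (3.8).

## 4. Probability of an empty needle for a tied-down renewal process

### 4.1. The hole probability

In the integral for $H^{\rm td}_\theta$, write each integration variable as $x=X/(1+X)$. Then

$$x-x'=\frac{X-X'}{(1+X)(1+X')},\qquad 1-x=\frac1{1+X},\qquad dx=\frac{dX}{(1+X)^2}.$$

Each variable occurs in exactly one factor of degree $\theta-1$ and one factor of degree $-1-\theta$. Its total power of $1+X$ is $(1-\theta)+(1+\theta)-2=0$. What remains is the free integral (2.4), so

$$H^{\rm td}_\theta(K)=H_\theta\Big(\Big\{\frac{x}{1-x}:\ x\in K\Big\}\Big).\tag{4.1}$$

This is the classical time change relating a Brownian or Bessel bridge to the unconditioned process [14]. It explains the cross-ratio observed in [1].

By (4.1), **the tied-down hole probability is the series (3.6)**, with

$$q_k=\frac{x_k(1-x_{k+1})}{x_{k+1}(1-x_k)},\qquad k=1,\dots,2n-1.\tag{4.2}$$

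It is universal, since it depends on $f$ only through $\theta$. For $n=1$ we have $1-q_1=\zeta$, and (1.1) is recovered.

Similarly, write $H^{\rm td}_\theta(K)=h_\theta(T_\theta(K))$, with lengths now measured by

$$\gamma(x)\,dx=\frac{dx}{x(1-x)}.$$

Then (3.8) holds without change. In particular, for $n\ge2$ and $\theta'<\theta<\theta''$,

$$h_\theta\Big(\int_{x_1}^{x_{2n}}\gamma\Big)<h_\theta(T_{\theta''})<H^{\rm td}_\theta(K)<h_\theta(T_{\theta'})<h_\theta\Big(\int_K\gamma\Big).\tag{4.3}$$

All five quantities coincide for a solid needle. The hole probability at a single index, for instance that of the Brownian bridge at $\theta=1/2$, thus gives a sharp bound at every other index.

### 4.2. The Buffon probability

As in [1], close the segment into a ring by identifying its two ends, and drop the needle uniformly on the ring. Let its total Euclidean length be $y<1$. By bounded convergence, the probability that it covers no point tends to

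$$\Pi_\theta(K)=\int_0^1H^{\rm td}_\theta(x+K)\,dx.$$

Translations are taken modulo $1$. The integrand is zero when the needle covers the point $0$, and is otherwise given by (3.6) and (4.2).

For a solid needle, $\Pi_\theta=(1-y)\,C(y)$, where [1]

$$C(y)=\frac{\sin\pi\theta\ \Gamma(\theta)}{2\sqrt\pi\,\Gamma(\frac12+\theta)}\ \frac{1+y}{1-y}\ \mathrm B\!\left(\frac{(1-y)^2}{(1+y)^2};\,\frac12+\theta,\,1-\theta\right).\tag{4.4}$$

We now show that every broken needle does worse. Extend $\gamma$ periodically, and let $\Lambda_K(x)=\int_K\gamma(x+s)\,ds$. By (4.3), for $n\ge2$,

$$\Pi_\theta(K)<\int_0^1h_\theta(\Lambda_K(x))\,dx=\int_0^\infty d\tau\,h_\theta''(\tau)\int_0^1\big(\tau-\Lambda_K(x)\big)_+\,dx,\tag{4.5}$$

with $h_\theta''>0$.

We use the rearrangement inequality on the circle [15, 16]. It states that, if $\psi\ge0$ is a nonincreasing function of the distance between two points, its integral over a product of two sets of given measures is largest for concentric arcs.

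Let $K^*$ be the arc of length $y$ centred at $0$. Let $G=\{x:\Lambda_K(x)<\tau\}$, and let $G^*$ be the arc of the same measure centred at $1/2$. For any constant $M$, the quantity $(M-\gamma(x+s))_+$ is a nonincreasing function of the distance between $x$ and $1/2-s$. Apply the rearrangement inequality to it, and let $M\to\infty$. This gives

$$\int_G\Lambda_K\,dx\ \ge\ \int_{G^*}\Lambda_{K^*}\,dx.$$

It follows that

$$\int_0^1(\tau-\Lambda_K)_+\,dx=\int_G(\tau-\Lambda_K)\,dx\le\int_{G^*}(\tau-\Lambda_{K^*})\,dx\le\int_0^1(\tau-\Lambda_{K^*})_+\,dx.$$

The right side of (4.5) therefore does not decrease when $K$ is replaced by $K^*$. For $K^*$ it is the Buffon probability of a solid needle. We obtain the third main result:

$$\boxed{\,\Pi_\theta(K)\le(1-y)\,C(y),\quad\text{with equality only for a needle in one piece.}}\tag{4.6}$$

For instance, for the Brownian bridge, every needle of total length $y$ has $\Pi_{1/2}(K)\le(1-\sqrt y)^2$.

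## 5. Complementary remarks

### 5.1. Needles of arbitrary shape

Let $K$ be any nonempty compact subset of $(0,\infty)$, or of $(0,1)$ in the tied-down case. It may be a Cantor set, for example. For small $\varepsilon$, its closed $\varepsilon$-neighbourhood $K_\varepsilon$ is a finite union of intervals.

The limiting set of points is closed, so it misses $K$ if and only if it misses some $K_\varepsilon$. Hence, as $\varepsilon\to0$, the hole probability of $K_\varepsilon$ increases to that of $K$. The lengths $T_\theta(K_\varepsilon)$, $0\le\theta\le1$, decrease to $T_\theta(K)$.

It follows that (3.8) and (4.3) hold, with weak inequalities, for every compact needle. By monotone convergence, so does the inequality in (4.6).

### 5.2. A distant needle

Translate $K$ by a large distance $d$ in the free process. The rate $\rho$ is translated with it, so (3.10) gives

$$1-H_\theta(d+K)\approx d^{\theta-1}\,\mathrm{cap}_\theta(K),\qquad \mathrm{cap}_\theta(K)=\int_K\rho(x)\,dx.$$

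This is the capacity of $K$ for the one-sided kernel $u$. Since $1-h_\theta(T)\approx\sigma T^{1-\theta}/(1-\theta)$ for small $T$,

$$\lim_{d\to\infty}d\,T_\theta(d+K)=\left(\frac{(1-\theta)\,\mathrm{cap}_\theta(K)}{\sigma}\right)^{1/(1-\theta)}.\tag{5.1}$$

By (3.8), the right side is nondecreasing in $\theta$. Equivalently, among sets of given $\mathrm{cap}_\theta$, intervals maximise $\mathrm{cap}_{\theta'}$ for every $\theta'<\theta$.

### 5.3. Correlation functions

Let the spacings be spin domains of alternating signs, and let $s_j=\pm1$ be the spin at site $j$. Take sites $j_k$ with $j_k/L\to x_k$. Then $s_{j_1}\cdots s_{j_{2n}}=(-1)^N$, where $N$ counts the renewals in the intervals $(j_{2i-1},j_{2i}]$.

The two-point function is known to be dominated by the hole probability [1, 4]. We show that the same holds at every even order, in the tied-down case.

Define $Z^-(k)=\sum_{i\ge0}(-1)^i\,\mathbb P(S_i=k)$. Its generating function is $1/(1+\tilde f(z))$, with $\tilde f(z)=\sum_kf(k)z^k$. Since $f(k)>0$ for all large $k$, we have $|\tilde f(z)|<1$ on the closed unit disc, except at $z=1$, where $\tilde f=1$. Wiener's lemma then gives $\sum_k|Z^-(k)|<\infty$.

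Suppose that $N\ge1$. Let $(j,j']$ be the first piece which is hit, and let $b\le a$ be the first and last renewals in it. The signed weight of the portion between $b$ and $a$ is $-Z^-(a-b)$. By (2.1) and (2.2), the portions before $b$ and after $a$ have weights bounded in modulus by

$$\sum_{k\le j}Z(k)f(b-k)\le\text{const}\,\frac{L^{\theta-1}}{(b-j)^\theta},\qquad
\sum_{j'<k\le L}f(k-a)Z(L-k)\le\text{const}\,\frac{L^{\theta-1}}{(j'+1-a)^\theta}.$$

Sum over $b$ at fixed $a-b$, using the Cauchy–Schwarz inequality. Then sum over $a-b$ and over the pieces, and divide by $Z(L)$. The result is

$$\big|\langle(-1)^N\rangle-\mathbb P(N=0)\big|\le\text{const}\ L^{\theta-1}\sum_{k=1}^Lk^{-2\theta},$$

which tends to zero for every $0<\theta<1$. Therefore

$$\lim_{L\to\infty}\langle s_{j_1}\cdots s_{j_{2n}}\rangle=H^{\rm td}_\theta(K).\tag{5.2}$$

All the even-order correlation functions are thus given by (3.6) and (4.2).

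## 6. Discussion

Compared with [1], this work removes the restriction to needles in one piece. The scaling function (1.1) is the first member of the family (3.6), and the Buffon probability (4.4) gives the maximum over all shapes of the same length. The integral representation (2.4) and the correspondence (4.1) are known. To our knowledge, the series (3.6), the monotonicity (3.8) and the bound (4.6) are new.

The closest relative of (3.8) belongs to symmetric potential theory. Pólya and Szegő conjectured that the disc maximises Newtonian capacity among planar sets of given logarithmic capacity [17]. Clark and Laugesen extended the conjecture to ratios of Riesz capacities [18], and the recent preprints [19, 20] address this problem. The monotonicity of (5.1) is a one-sided counterpart of these statements, and the idea of comparing two indices comes from them.

The setting differs in two respects. The kernel $u$ is not symmetric, so the associated capacity is not given by a minimum of energy. Moreover, (3.8) concerns the hitting probability itself, from a finite distance, and capacities appear only in the limit of §5.2. The proof rests on the ordering of the points, through (3.12), and uses no result on symmetric kernels.

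The inequality $T_0\le T_\theta$ is of isoperimetric type. For symmetric stable processes, balls minimise capacity at fixed volume [21]. The corresponding inequality for general Lévy processes [22] rearranges the process together with the set, whereas here the process is kept fixed.

Our results concern the scaling limit. We do not claim that the inequalities hold at finite $L$ for every distribution $f$. We also do not know whether the analogue of (3.8) holds after averaging over the position of the needle, that is, for the length of the solid needle with the same Buffon probability.

## Appendix. Notation and two integrals

The symbol $\approx$ means that the ratio of the two sides tends to $1$. We write $(a)_m=a(a+1)\cdots(a+m-1)$, $t_+=\max(t,0)$ and $\mathrm B(z;a,b)=\int_0^zt^{a-1}(1-t)^{b-1}dt$. The function $I_\theta$ is an increasing bijection of $[0,1]$.

For $z\le a<y<x$,

$$\sigma\int_a^y\frac{(s-z)^{\theta-1}}{(y-s)^\theta}\,ds=I_\theta\!\left(\frac{y-a}{y-z}\right),\tag{A.1}$$

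$$\sigma\int_a^y\frac{(s-z)^{\theta-1}}{(y-s)^\theta}\,\frac{(x-y)^\theta}{x-s}\,ds=(x-z)^{\theta-1}\,I_\theta\!\left(\frac{(y-a)(x-z)}{(x-a)(y-z)}\right).\tag{A.2}$$

For (A.1), substitute $v=(y-s)/(y-z)$. For (A.2), substitute

$$v=\frac{(y-s)(x-z)}{(x-s)(y-z)},\qquad 1-v=\frac{(s-z)(x-y)}{(x-s)(y-z)},\qquad \left|\frac{dv}{ds}\right|=\frac{(x-z)(x-y)}{(y-z)(x-s)^2}.$$
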